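\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\title{A Short Proof of Global Existence for Reaction Diffusion Systems with Mass Transport Type Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the global existence theorem of Sharma and Morgan for reaction-diffusion systems in which species in a bounded domain exchange mass with species that diffuse on its boundary. The sup norm is bounded directly, by testing the mass balance against one explicit Gaussian and applying the maximum principle. No dual problem is solved and no $L_p$ estimates are bootstrapped. The proof also shows that the polynomial growth hypothesis can be dropped, and that solutions grow at most exponentially in time.
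\end{abstract}

\section{Introduction}

Many proteins in a living cell spend part of their time in the cytoplasm and part of it attached to the membrane. The Min proteins, which help a bacterium to locate its division site, are a well known instance. Models of such processes couple diffusion in a volume to diffusion on its boundary, and take the form
\begin{equation}\label{sys}
\begin{aligned}
u_t&=D\Delta u+H(u) && x\in\Omega,\quad t>0,\\
v_t&=\tilde D\Delta_M v+F(u,v) && x\in M,\quad t>0,\\
D\,\partial_\eta u&=G(u,v) && x\in M,\quad t>0,\\
(u,v)&=(u_0,v_0) && t=0.
\end{aligned}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded domain with boundary $M$ and outward unit normal $\eta$, and $\Delta_M$ is the Laplace Beltrami operator. The unknowns are $u=(u_1,\dots,u_k)$ and $v=(v_1,\dots,v_m)$. The diffusion matrices are $D=\operatorname{diag}(d_j)$ and $\tilde D=\operatorname{diag}(\tilde d_i)$, with $d_j,\tilde d_i>0$.

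To describe the problem, take $k=m=1$ and $H=0$ for the moment. Sharma and Morgan \cite[Theorem 3.3]{SM} proved that nonnegative data give rise to a unique global solution if the nonlinearities are locally Lipschitz and quasi-positive and, for $u,v\ge0$,
\begin{equation}\label{intro}
F+G\le\alpha(u+v+1),\qquad G\le K_g(u+v+1),\qquad F\le K_f(u+v+1)^l.
\end{equation}
They first develop a $W^{2,1}_p$ theory on $M$, and use layer potentials to prove H\"older estimates for the Neumann problem with $L_p$ data. They then obtain $L_1$ bounds, and raise the exponent step by step with energy estimates and the duality method of Hollis, Martin and Pierre \cite{HMP}. The last inequality in \eqref{intro} takes them from $L_p$ to $L_\infty$. Morgan and Tang \cite{MT} gave another proof, which combines $L_p$ energy functions with duality, and Yang and Tang \cite{YT} developed that method further. These two papers allow superlinear intermediate sums, which we do not treat. Both pass through all the spaces $L_p$, assume polynomial growth, and take local existence from \cite{SM}.

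We estimate the sup norm in one step. Fix $y\in M$ and $\tau>0$, put $s=\tau-t$, and multiply \emph{both} equations by
\[
\Gamma=(4\pi\tilde d s)^{-\frac{n-1}{2}}\exp\Big(-\frac{|x-y|^2}{4\tilde d s}\Big).
\]
After integration, the reactions appear only through $F+G$. On $M$, the function $\Gamma$ tends to the point mass at $y$ and solves the backward heat equation up to an error that is bounded in $L_1(M)$. In $\Omega$ it does not solve the right equation, but its mass there is only $O(s^{1/2})$. The error in $\Omega$ is therefore $O(s^{-1/2})$, which is integrable in time. So, over a short time, $v(y,\tau)$ is bounded by a multiple of the size of the data plus a small multiple of $1+\sup u+\sup v$. The maximum principle gives the same bound for $u$, and the estimate closes.

The kernel $\Gamma$ is that of Huisken's monotonicity formula for mean curvature flow \cite{Hu}, and identity \eqref{huisken} below is his computation for a surface at rest. Ilmanen \cite{Il} integrated the same kernel over the ambient space. Cancelling the reactions by a test function that has the same boundary values in both equations is the idea behind the duality argument in \cite{SM}. For systems posed in a single region, Martin and Pierre \cite{MP} avoided growth restrictions by comparing heat kernels, which requires the diffusion coefficients to be ordered; see also \cite{DA}. Our contribution is the observation that, for \eqref{sys}, the difference in dimension between $\Omega$ and $M$ makes the explicit kernel sufficient for all diffusion coefficients.

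The only parabolic theory we quote is the textbook theory of a scalar linear equation in a Euclidean domain (Lemma \ref{linear}). It is used to construct solutions when the nonlinearities are globally Lipschitz, and it plays no part in the a priori bound.

\section{Notation, Definitions and Preliminary Results}

We assume that $n\ge2$, that $M$ is of class $C^{2+\mu}$ for some $0<\mu<1$, and that $\Omega$ lies locally on one side of $M$. We write $E_T=E\times(0,T)$ and $\R_+=[0,\infty)$, and $|\xi|_\infty$ is the maximum norm of a vector $\xi$. Integrals over $M$ are taken with respect to surface measure.

\subsection{Function Spaces}

The Sobolev spaces $W^l_p$ and $W^{l,l/2}_p$ are those of \cite{LSU}. Let $0<T<\infty$. For a bounded domain $\B\subset\R^n$, a function is \emph{classical on $\B_T$} if it belongs to
\[
C(\overline\B\times[0,T])\cap C^{1,0}(\overline\B\times(0,T])\cap C^{2,1}(\B\times(0,T]).
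\]
It is \emph{classical on $M_T$} if it belongs to $C(M\times[0,T])\cap C^{2,1}(M\times(0,T])$.

For a pair $z=(u,v)$, let $\|z(t)\|$ be the largest of the numbers $\sup_\Omega|u_j(\cdot,t)|$ and $\sup_M|v_i(\cdot,t)|$. In place of short time intervals we use Bielecki's weighted norm \cite{Bi},
\[
\|z\|_\lambda=\sup_{0\le t\le T}e^{-\lambda t}\|z(t)\|.
\]
For $0<\theta\le1$ we set
\[
|w|^{(\theta)}=\sup|w|+\sup_{(x,t)\ne(x',t')}\frac{|w(x,t)-w(x',t')|}{(|x-x'|+|t-t'|^{1/2})^{\theta}},
\]
with suprema over the domain of $w$. For a pair $z$ we take the maximum over the components. Treating small and large denominators separately gives, for $\theta<1$ and every $\epsilon>0$,
\begin{equation}\label{interp}
|w|^{(\theta)}\le\epsilon|w|^{(1)}+C_\epsilon\sup|w|.
\end{equation}

\subsection{Preliminary Results}

The signed distance to $M$ is $C^2$ near $M$ \cite[Section 14.6]{GT}. Flattening it away from $M$, we obtain $\rho\in C^2(\R^n)$ with bounded derivatives such that $\rho<0$ in $\Omega$, while $\rho=0$ and $\nabla\rho=\eta$ on $M$. Taylor's formula for $\rho$ gives
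\begin{equation}\label{flat}
|(x-y)\cdot\eta(x)|\le C|x-y|^2\qquad\text{for all }x,y\in M.
\end{equation}
We also recall that, with the continuous function $h=\operatorname{div}_M\eta$,
\begin{equation}\label{LB}
\Delta_M f=\Delta f-\eta\cdot(\nabla^2f)\eta-h\,\partial_\eta f\quad\text{on }M,\qquad f\in C^2(\R^n).
\end{equation}

The initial data will lie in $W^2_p$ with $n<p<\infty$, and hence in $C^1$. We fix $q$ and $\theta$ such that
\begin{equation}\label{exps}
n+2<q<\frac{(n+2)p}{n},\qquad 1-\frac1q<\theta<1.
\end{equation}

\begin{lemma}\label{linear}
Let $\B\subset\R^n$ be a bounded $C^{2+\mu}$ domain. Let $Lw=\operatorname{tr}(Q(x)\nabla^2w)+c(x)\cdot\nabla w$ be uniformly elliptic with coefficients in $C^\mu(\overline\B)$, and let $b\in C^{1+\mu}(\partial\B,\R^n)$ point strictly outward. Suppose $|f|^{(\theta)}$ and $|g|^{(\theta)}$ are finite, $w_0\in W^2_p(\B)$, and $b\cdot\nabla w_0=g(\cdot,0)$ on $\partial\B$. Then the problem
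\[
w_t=Lw+f\ \text{ in }\B_T,\qquad b\cdot\nabla w=g\ \text{ on }(\partial\B)_T,\qquad w(\cdot,0)=w_0
\]
has exactly one solution in $W^{2,1}_q(\B_T)$. It is classical, and with $C$ independent of $f$, $g$ and $w_0$,
\[
|w|^{(1)}\le C\big(|f|^{(\theta)}+|g|^{(\theta)}+\|w_0\|_{W^2_p}\big).
\]
\end{lemma}

\begin{proof}
Solonnikov's theorem (\cite[Chapter IV, \S9]{LSU}; see also \cite[Theorem 2.1]{DHP}) gives a unique solution in $W^{2,1}_q$, bounded by the norms of the data, for compatible $f\in L_q$, $g\in W_q^{1-1/q,\,1/2-1/(2q)}$ and $w_0\in W_q^{2-2/q}$. By \eqref{exps}, our data embed in these spaces. Since $q>n+2$, the embedding in \cite[Chapter II, Lemma 3.3]{LSU} bounds $|w|^{(1)}$ and shows that $\nabla w$ is H\"older continuous up to the boundary. If $\chi$ is smooth and vanishes near the parabolic boundary, then $\chi w$ solves a Dirichlet problem with zero data and a H\"older continuous right side. Hence $\chi w\in C^{2,1}$ by \cite[Chapter IV, Theorems 5.2 and 9.1]{LSU}.
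\end{proof}

\section{Statements of the Main Results}

Let $F:\R^k\times\R^m\to\R^m$, $G:\R^k\times\R^m\to\R^k$ and $H:\R^k\to\R^k$. As in \cite{SM}, the data $z_0=(u_0,v_0)$ are always assumed to satisfy
\begin{equation}\label{data}
u_0\in W^2_p(\Omega,\R^k),\quad v_0\in W^2_p(M,\R^m),\quad p>n,\qquad D\,\partial_\eta u_0=G(u_0,v_0)\ \text{ on }M.
\end{equation}

\begin{definition}
A \emph{solution on $[0,T]$} is a pair $(u,v)$ satisfying \eqref{sys} in which each $u_j$ is classical on $\Omega_T$ and each $v_i$ is classical on $M_T$. A \emph{global solution} is a pair that is a solution on $[0,T]$ for every $T>0$.
\end{definition}

This is the notion of global solution used in \cite{SM}. The nonlinearities are \emph{quasi-positive} if, for $(\zeta,\nu)\in\R^k_+\times\R^m_+$, we have $F_i(\zeta,\nu)\ge0$ when $\nu_i=0$, and $G_j(\zeta,\nu),H_j(\zeta)\ge0$ when $\zeta_j=0$. Our structural hypothesis is that there are constants $K\ge1$ and $a_{ij}\ge0$ such that, on $\R^k_+\times\R^m_+$,
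\begin{equation}\label{W}
\begin{aligned}
H_j(\zeta)&\le K(1+|\zeta|_\infty), && 1\le j\le k,\\
G_j(\zeta,\nu)&\le K(1+|(\zeta,\nu)|_\infty), && 1\le j\le k,\\
F_i(\zeta,\nu)+\sum_{j=1}^k a_{ij}G_j(\zeta,\nu)&\le K(1+|(\zeta,\nu)|_\infty), && 1\le i\le m.
\end{aligned}
\end{equation}

\begin{theorem}\label{main}
Let $F$, $G$ and $H$ be locally Lipschitz and quasi-positive, and assume \eqref{W}. For componentwise nonnegative data satisfying \eqref{data}, system \eqref{sys} has a unique global solution $z=(u,v)$. It is componentwise nonnegative, and
\begin{equation}\label{bound}
\|z(t)\|\le(1+2C_0\|z_0\|)\,e^{(2C_0K)^2t}\qquad\text{for }t\ge0,
\end{equation}
where $C_0\ge1$ depends only on $\Omega$, $D$, $\tilde D$ and $(a_{ij})$.
\end{theorem}

Condition $V_{i,j}$ of \cite{SM} asks for constants $\sigma,\alpha,\beta,K_g,K_f>0$ and $l\in\mathbb N$ such that, on $\R^k_+\times\R^m_+$,
\begin{itemize}
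\item[] $(V_{i,j}1)$\quad $\sigma F_i+G_j\le\alpha(\zeta_j+\nu_i+1)$ and $H_j\le\beta(\zeta_j+1)$,
\item[] $(V_{i,j}2)$\quad $G_j\le K_g(\zeta_j+\nu_i+1)$,
\item[] $(V_{i,j}3)$\quad $F_i\le K_f(|\zeta|+|\nu|+1)^l$.
\end{itemize}

\begin{corollary}[{\cite[Theorem 3.3]{SM}}]\label{SMthm}
Let $F$, $G$ and $H$ be locally Lipschitz and quasi-positive, and let the data be componentwise nonnegative and satisfy \eqref{data}. Suppose that every $i$ has an index $l_i$ for which $V_{i,l_i}$ holds, and that every $j$ has an index $k_j$ for which $V_{k_j,j}$ holds. Then \eqref{sys} has a unique global solution, and it is componentwise nonnegative.
\end{corollary}

\begin{proof}
The conditions $V_{k_j,j}$ give the first two lines of \eqref{W}. Dividing the first inequality of $(V_{i,l_i}1)$ by its constant $\sigma$ gives the third line, with $a_{il_i}=1/\sigma$ and $a_{ij}=0$ for $j\ne l_i$. Now apply Theorem \ref{main}.
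\end{proof}

\begin{remark}
The polynomial bound $(V_{i,j}3)$ was not used.
\end{remark}

Theorem \ref{main} rests on two linear estimates. In both of them $d>0$, $\lambda\ge1$ and $A,B\ge0$, and the constant $C$ is independent of $\lambda$, $A$, $B$ and $T$. The first is the main step of the paper.

\begin{theorem}\label{surface}
Let $a_1,\dots,a_k\ge0$. Let $u_1,\dots,u_k$ be classical on $\Omega_T$ and let $w$ be classical on $M_T$. Suppose that all these functions are at most $B$ when $t=0$, that their absolute values are at most $Ae^{\lambda t}$, and that for $t>0$
\[
\partial_tu_j-d_j\Delta u_j\le Ae^{\lambda t}\ \text{ in }\Omega,\qquad
w_t-d\Delta_Mw+\sum_{j=1}^ka_jd_j\,\partial_\eta u_j\le Ae^{\lambda t}\ \text{ on }M.
\]
Then $w\le C(B+A\lambda^{-1/2})e^{\lambda t}$, where $C$ depends only on $\Omega$, $d$, $(d_j)$ and $(a_j)$.
\end{theorem}

\begin{theorem}\label{maxp}
Let $w(\cdot,0)\le B$, and assume one of the following, where the inequalities are required only at points with $t>0$ and $w>0$.
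\begin{itemize}
\item[(a)] $w$ is classical on $\Omega_T$, with $w_t-d\Delta w\le Ae^{\lambda t}$ in $\Omega$ and $d\,\partial_\eta w\le Ae^{\lambda t}$ on $M$.
\item[(b)] $w$ is classical on $M_T$, with $w_t-d\Delta_Mw\le Ae^{\lambda t}$.
\end{itemize}
Then $w\le B+CA\lambda^{-1/2}e^{\lambda t}$, where $C$ depends only on $\Omega$ and $d$.
\end{theorem}

Sections 4 and 5 establish these two estimates. Section 6 deduces Theorem \ref{main}, and section 7 applies it.

\section{Estimates for the Equation on the Manifold}

Fix $d>0$ and $y\in M$, and define
\[
\Gamma(x,s)=(4\pi ds)^{-\frac{n-1}{2}}\exp\Big(-\frac{|x-y|^2}{4ds}\Big),\qquad x\in\R^n,\quad s>0.
\]

\begin{lemma}\label{gauss}
There is a constant $C$, depending only on $\Omega$ and $d$, such that for all $s>0$
\begin{equation}\label{G}
\int_\Omega\big(\Gamma+s|\Gamma_s|+s|\Delta\Gamma|\big)\le C\sqrt s,\qquad
\int_M\big(\Gamma+|\partial_\eta\Gamma|+|\Gamma_s-d\Delta_M\Gamma|\big)\le C.
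\end{equation}
Moreover, $\int_Mf\,\Gamma(\cdot,s)\to f(y)$ as $s\to0^+$ for every $f\in C(M)$.
\end{lemma}

\begin{proof}
Write $\xi=x-y$. Then
\[
\Gamma_s=\Big(\frac{|\xi|^2}{4ds^2}-\frac{n-1}{2s}\Big)\Gamma,\qquad
d\,\nabla\Gamma=-\frac{\xi}{2s}\,\Gamma,\qquad
d\,\nabla^2\Gamma=\Big(\frac{\xi\otimes\xi}{4ds^2}-\frac{\mathrm{Id}}{2s}\Big)\Gamma.
\]
On $M$, put $\omega=\xi\cdot\eta(x)$. By \eqref{LB},
\begin{equation}\label{huisken}
d\,\partial_\eta\Gamma=-\frac{\omega}{2s}\,\Gamma,\qquad
\Gamma_s-d\Delta_M\Gamma=\Big(\frac{\omega^2}{4ds^2}-\frac{h\omega}{2s}\Big)\Gamma.
\end{equation}
Since $|\omega|\le C|\xi|^2$ by \eqref{flat}, both integrands in \eqref{G} are at most
\[
C\Big(1+\frac{|\xi|^2}{s}\Big)^2\Gamma\le C's^{-\frac{n-1}{2}}\exp\Big(-\frac{|\xi|^2}{8ds}\Big).
\]
The integral of the right side over $\R^n$ is a constant times $\sqrt s$. To integrate it over $M$, cover $M$ by finitely many graphs over hyperplanes, each with bounded area element. On such a graph $|\xi|\ge|x'-y'|$, where the prime denotes orthogonal projection onto the hyperplane. Each graph therefore contributes at most a multiple of
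\[
\int_{\R^{n-1}}s^{-\frac{n-1}{2}}\exp\Big(-\frac{|x'-y'|^2}{8ds}\Big)\,dx',
\]
which does not depend on $s$ or $y$. This proves \eqref{G}.

Outside any neighborhood of $y$, $\Gamma\to0$ uniformly as $s\to0^+$. Near $y$, choose coordinates in which $y=0$ and $M$ is a graph $x_n=\phi(x')$ with $\phi(0)=0$ and $\nabla\phi(0)=0$. After the substitution $x'=\sqrt s\,\xi'$, dominated convergence gives
\[
\int_Mf\,\Gamma\to f(y)\int_{\R^{n-1}}(4\pi d)^{-\frac{n-1}{2}}e^{-|\xi'|^2/(4d)}\,d\xi'=f(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Fix $y\in M$ and $0<\tau\le T$. For $0\le t<\tau$, put $\varphi(x,t)=\Gamma(x,\tau-t)>0$ and
\[
I(t)=\int_Mw\varphi+\sum_{j=1}^ka_j\int_\Omega u_j\varphi.
\]
For $0<t_0<t_1<\tau$, Green's formula gives
\begin{align*}
\Big[\int_Mw\varphi\Big]_{t_0}^{t_1}
&=\int_{t_0}^{t_1}\!\!\int_M\big(\varphi\,(w_t-d\Delta_Mw)+w\,(\varphi_t+d\Delta_M\varphi)\big),\\
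\Big[\int_\Omega u_j\varphi\Big]_{t_0}^{t_1}
&\le\int_{t_0}^{t_1}\!\!\int_\Omega\big(Ae^{\lambda t}\varphi+u_j(\varphi_t+d_j\Delta\varphi)\big)
+\int_{t_0}^{t_1}\!\!\int_Md_j\big(\varphi\,\partial_\eta u_j-u_j\,\partial_\eta\varphi\big).
\end{align*}
To justify the second line, apply Green's formula on $\{\rho<-\epsilon\}$ and let $\epsilon\to0^+$; the limit involves only $u_j$ and $\nabla u_j$, which are continuous up to $M$.

Multiply the second line by $a_j$, sum over $j$, and add the first line. The terms on $M$ that contain derivatives of $w$ or $u_j$ combine to
\[
\varphi\Big(w_t-d\Delta_Mw+\sum_ja_jd_j\,\partial_\eta u_j\Big)\le Ae^{\lambda t}\varphi.
\]
In the other terms we use $|w|,|u_j|\le Ae^{\lambda t}$. With $s=\tau-t$, the bounds \eqref{G} and $\lambda\ge1$ give
\[
I(t_1)-I(t_0)\le CAe^{\lambda\tau}\int_0^\infty e^{-\lambda s}\big(s^{-1/2}+1+s^{1/2}\big)\,ds\le CA\lambda^{-1/2}e^{\lambda\tau}.
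\]
As $t_1\to\tau$, Lemma \ref{gauss} and the uniform continuity of $w$ show that $I(t_1)\to w(y,\tau)$, the integrals over $\Omega$ being $O(\sqrt{\tau-t_1})$. As $t_0\to0$, we have $I(t_0)\to I(0)$, and $I(0)\le CB(1+\sqrt\tau)\le2CBe^{\lambda\tau}$ by \eqref{G}.
\end{proof}

We also need to solve the linear equation on $M$. Adding a dummy variable reduces this to the Euclidean case.

\begin{lemma}\label{linearM}
If $|f|^{(\theta)}<\infty$ on $M_T$ and $w_0\in W^2_p(M)$, then the problem $w_t=d\Delta_Mw+f$, $w(\cdot,0)=w_0$ has a classical solution on $M_T$, and $|w|^{(1)}\le C(|f|^{(\theta)}+\|w_0\|_{W^2_p})$ with $C$ independent of $f$ and $w_0$.
\end{lemma}

\begin{proof}
Mollifying $\nabla\rho$ gives a smooth vector field $N$ on $\R^n$ with $N\cdot\eta>0$ on $M$. By the inverse function theorem and compactness, for small $\delta>0$ the map $(x,r)\mapsto x+rN(x)$ is a $C^{2+\mu}$ diffeomorphism of $M\times[0,\delta]$ onto a finite disjoint union of closures of bounded $C^{2+\mu}$ domains. On each of these, it turns $d\Delta_M+\partial_r^2$ into an operator $L$, and the outward derivative $\pm\partial_r$ into a field $b$, of the kind allowed in Lemma \ref{linear}. Hence the problem
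\[
W_t=d\Delta_MW+W_{rr}+f(x,t),\qquad W_r|_{r=0}=W_r|_{r=\delta}=0,\qquad W(x,r,0)=w_0(x)
\]
has exactly one solution $W$ in $W^{2,1}_q$. Since $\int_0^\delta W_{rr}\,dr=0$, the mean $\delta^{-1}\int_0^\delta W\,dr$ is a $W^{2,1}_q$ solution of the same problem. So $W$ does not depend on $r$. By Lemma \ref{linear}, $w(x,t)=W(x,\delta/2,t)$ has the stated properties.
\end{proof}

\section{Sup Norm Estimates for the Neumann Problem}

The second estimate follows from a standard boundary layer barrier.

\begin{proof}[Proof of Theorem \ref{maxp}]
In case (a), let $c_0=\max_{\overline\Omega}(|\Delta\rho|+|\nabla\rho|^2)$ and
\[
\psi=\lambda^{-1/2}\big(1+c_0+d^{-1}e^{\sqrt\lambda\,\rho}\big).
\]
In $\overline\Omega$ we have $\rho\le0$, so $d\Delta\psi=(\Delta\rho+\sqrt\lambda\,|\nabla\rho|^2)e^{\sqrt\lambda\,\rho}\le c_0\sqrt\lambda$. Therefore
\[
0<\psi\le C\lambda^{-1/2}\ \text{ and }\ \lambda\psi-d\Delta\psi\ge1\ \text{ in }\overline\Omega,\qquad d\,\partial_\eta\psi=1\ \text{ on }M.
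\]
Let $A'>A$ and $Z=w-B-A'e^{\lambda t}\psi$, so that $Z<0$ when $t=0$. Suppose $Z$ vanishes for the first time at $(x,t)$. Then $t>0$ and $w(x,t)>0$. If $x\in\Omega$, then at this point
\[
0\le Z_t-d\Delta Z\le(A-A')e^{\lambda t}<0.
\]
If $x\in M$, then $0\le d\,\partial_\eta Z\le(A-A')e^{\lambda t}<0$. Both are impossible. Hence $Z<0$ everywhere, and we let $A'\to A$.

In case (b), take $\psi=\lambda^{-1/2}$ and repeat the argument for interior points with $\Delta_M$ in place of $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{main}}

As in \cite{SM}, we first solve the system with globally Lipschitz nonlinearities and then truncate.

\subsection{Uniqueness, and Existence in the Lipschitz Case}

\begin{lemma}\label{lip}
Let $T>0$ and assume \eqref{data}. If $F$, $G$ and $H$ are globally Lipschitz, then \eqref{sys} has a solution on $[0,T]$. If they are locally Lipschitz, it has at most one.
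\end{lemma}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant for $F$, $G$ and $H$ in the maximum norm. Let $X$ be the set of pairs $z=(u,v)$, defined for $0\le t\le T$, with $|z|^{(\theta)}<\infty$ and $z(0)=z_0$. For $z\in X$, Lemmas \ref{linear} and \ref{linearM} give a classical solution $Sz=(U,V)$ of the uncoupled scalar problems
\[
U_t=D\Delta U+H(u),\qquad D\,\partial_\eta U=G(u,v),\qquad V_t=\tilde D\Delta_MV+F(u,v)
\]
with initial value $z_0$. The compatibility condition holds by \eqref{data}. The same lemmas give $Sz\in X$ and
\begin{equation}\label{gain}
|Sz|^{(1)}\le C_1(1+|z|^{(\theta)}),
\end{equation}
with $C_1$ independent of $z$. For $z,\hat z\in X$, apply Theorem \ref{maxp} to each component of $\pm(Sz-S\hat z)$, with $B=0$ and $A=\Lambda\|z-\hat z\|_\lambda$. For a sufficiently large $\lambda$ this yields
\begin{equation}\label{contr}
\|Sz-S\hat z\|_\lambda\le C\Lambda\lambda^{-1/2}\|z-\hat z\|_\lambda\le\tfrac12\|z-\hat z\|_\lambda.
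\end{equation}
Hence the iterates $z^0\equiv z_0$, $z^{\ell+1}=Sz^\ell$ are uniformly bounded and converge uniformly to some $z$. By \eqref{gain} and \eqref{interp},
\[
|z^{\ell+1}|^{(1)}\le\tfrac12|z^\ell|^{(1)}+C_2,
\]
with $C_2$ independent of $\ell$. Since $|z^0|^{(1)}<\infty$, the norms $|z^\ell|^{(1)}$ are bounded, and so $z\in X$. Now \eqref{contr} gives $Sz=z$, which means that $z$ is a solution.

For uniqueness, let $z$ and $\hat z$ be solutions on $[0,T]$. Their values lie in a bounded set, on which the nonlinearities have a Lipschitz constant $\Lambda$. The argument for \eqref{contr}, applied to $\pm(z-\hat z)$, gives $\|z-\hat z\|_\lambda\le\frac12\|z-\hat z\|_\lambda$ for large $\lambda$.
\end{proof}

\subsection{The A Priori Bound}

\begin{lemma}\label{apriori}
There is a constant $C_0\ge1$, depending only on $\Omega$, $D$, $\tilde D$ and $(a_{ij})$, with the following property. If \eqref{W} holds, then every componentwise nonnegative solution on $[0,T]$ satisfies \eqref{bound} for $0\le t\le T$.
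\end{lemma}

\begin{proof}
Let $\lambda\ge1$, $B=\|z_0\|$ and $A=K(1+\|z\|_\lambda)$, which is finite because $z$ is continuous. By \eqref{W}, each of
\[
|u_j|,\qquad|v_i|,\qquad H_j(u),\qquad G_j(u,v),\qquad F_i(u,v)+\sum_ja_{ij}G_j(u,v)
\]
is at most $Ae^{\lambda t}$. Apply Theorem \ref{maxp}(a) to each $u_j$. Apply Theorem \ref{surface} to each $v_i$, with $d=\tilde d_i$ and $a_j=a_{ij}$. Since the components are nonnegative, these upper bounds give
\[
\|z\|_\lambda\le C_0\|z_0\|+C_0K\lambda^{-1/2}(1+\|z\|_\lambda),
\]
with $C_0$ as in the statement. Taking $\lambda=(2C_0K)^2$, we obtain $\|z\|_\lambda\le1+2C_0\|z_0\|$.
\end{proof}

\subsection{Global Existence}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$, and let $R$ be the right side of \eqref{bound} at $t=T$. Let $P$ replace each coordinate $\xi$ of a vector by $\min\{\max\{\xi,0\},R\}$. The maps $F\circ P$, $G\circ P$ and $H\circ P$ are globally Lipschitz. They satisfy \eqref{W} with the same constants, because $P$ takes values in the nonnegative orthant and does not increase the maximum norm. Also, $Pz_0=z_0$, so \eqref{data} is unaffected. By Lemma \ref{lip}, the system with these nonlinearities has a solution $z=(u,v)$ on $[0,T]$.

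Wherever $u_j<0$, the $j$th coordinate of $Pu$ is zero, so quasi-positivity gives $H_j(Pu)\ge0$ and, on $M$, $G_j(Pu,Pv)\ge0$. Theorem \ref{maxp}(a), with $w=-u_j$ and $A=B=0$, shows that $u_j\ge0$. Theorem \ref{maxp}(b) shows in the same way that $v_i\ge0$.

Lemma \ref{apriori} now gives $\|z(t)\|\le R$ on $[0,T]$. Thus $Pz=z$, so $z$ solves \eqref{sys} on $[0,T]$ and satisfies \eqref{bound} there. By the uniqueness in Lemma \ref{lip}, the solutions obtained for different $T$ agree on their common intervals. Together they form the unique global solution.
\end{proof}

\begin{remark}
The local theorem \cite[Theorem 3.2]{SM} was not needed, but it also follows from Lemma \ref{lip}. Assume only \eqref{data} and local Lipschitz continuity, and truncate each coordinate to $[-R,R]$, where $R>\|z_0\|$. The truncated system has a global solution, which solves \eqref{sys} up to the first time $T_R\in(0,\infty]$ at which its norm equals $R$. By uniqueness, $T_R$ is nondecreasing in $R$, and these solutions combine to a solution on $[0,T_{\max})$, where $T_{\max}=\sup_RT_R$. If $T_{\max}<\infty$, then $\|z(T_R)\|=R$ for every $R$, so $\limsup_{t\to T_{\max}^-}\|z(t)\|=\infty$.
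\end{remark}

\section{Examples and a Remaining Question}

In each example the data are nonnegative and satisfy \eqref{data}.

\begin{example}
The model for the Min proteins in \cite[Section 7]{SM} has $k=3$ and $m=2$. With positive constants $k_1,\dots,k_6$ and the rates $R_1=(k_2+k_3v_1)u_1$ and $R_2=(k_4+k_5v_2^2)u_3v_1$, its nonlinearities are
\[
H=\begin{pmatrix}k_1u_2\\-k_1u_2\\0\end{pmatrix},\qquad
G=\begin{pmatrix}-R_1\\k_6v_2\\k_6v_2-R_2\end{pmatrix},\qquad
F=\begin{pmatrix}R_1-R_2\\R_2-k_6v_2\end{pmatrix}.
\]
They are quasi-positive. The term $H_1$ violates $(V_{i,1}1)$, and in \cite{SM} the components are estimated in succession by a separate argument. However, every $H_j$ and $G_j$ has a linear upper bound, $F_1+G_1\le0$, and $F_2+G_3=0$. So \eqref{W} holds and Theorem \ref{main} applies directly.
\end{example}

\begin{example}
Let $k=m=1$, $H=0$ and $F=-G=f(u,v)-\kappa v$. Here $\kappa\ge0$, and $f$ is locally Lipschitz and nonnegative on $\R^2_+$, with $f(0,v)=0$. Then $G\le\kappa v$ and $F+G=0$, so the solution is global for all diffusion coefficients, however fast $f$ grows. The rate $f=ue^{v^2}$, for instance, is excluded by the polynomial bounds in \cite{SM,MT,YT}.
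\end{example}

\begin{example}
Sharma and Morgan ask whether solutions are global when $H=0$ and $G=-F=u^2v^2$. In this system the superlinear term carries mass from $M$ into $\Omega$, and the second line of \eqref{W} fails. Our argument needs that line in order to bound $u$, and so it does not answer their question.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bi} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III, 4 (1956), pp. 261--264.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z., 257 (2007), pp. 193--224.

\bibitem{DA} R. Douaifia and S. Abdelmalek, \emph{Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains}, arXiv:2612.17022.

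\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HMP} S. L. Hollis, R. H. Martin, Jr. and M. Pierre, \emph{Global existence and boundedness in reaction-diffusion systems}, SIAM J. Math. Anal., 18 (1987), pp. 744--761.

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom., 31 (1990), pp. 285--299.

\bibitem{Il} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom., 38 (1993), pp. 417--461.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. 23, AMS, Providence, RI, 1968.

\bibitem{MP} R. H. Martin, Jr. and M. Pierre, \emph{Nonlinear reaction-diffusion systems}, in Nonlinear Equations in the Applied Sciences, Math. Sci. Engrg. 185, Academic Press, 1992, pp. 363--398.

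\bibitem{MT} J. Morgan and B. Q. Tang, \emph{Global well-posedness for volume-surface reaction-diffusion systems}, Commun. Contemp. Math., 25 (2023); arXiv:2101.07982.

\bibitem{SM} V. Sharma and J. Morgan, \emph{Global existence of solutions to reaction-diffusion systems with mass transport type boundary conditions}, SIAM J. Math. Anal., 48 (2016), pp. 4202--4240; arXiv:1504.00323.

\bibitem{YT} J. Yang and B. Q. Tang, \emph{Volume-surface systems with sub-quadratic intermediate sum on the surface: Global existence and boundedness}, arXiv:2412.11322.

\end{thebibliography}

\end{document}
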